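\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Lipschitz continuity of eigenfunctions]
{A short proof of the Lipschitz continuity of optimal eigenfunctions for
operators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasi-open subsets $\Om$ of a bounded open set $D\subset\R^d$
which minimize
\[
\lambda_1(\Om)+\cdots+\lambda_k(\Om)+\Lambda|\Om|,
\]
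the $\lambda_i$ being the Dirichlet eigenvalues of a divergence form operator
with H\"older coefficients. Trey proved that the first $k$ eigenfunctions of such
a set are locally Lipschitz in $D$ and that the set is open. We give a short proof
of this theorem, and of the theorem on vector-valued quasi-minimizers behind it.
The Lipschitz bound comes from iterating one elementary inequality, valid for
every Sobolev function, for the sum of the mean and the mean oscillation of the
gradient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a bounded open set $D\subset\R^d$, an integer $k\ge1$ and a constant
$\Lambda>0$. This note concerns the problem
\begin{equation}\label{e:shape}
\min\big\{\lambda_1(\Om)+\cdots+\lambda_k(\Om)+\Lambda|\Om|\ :\
\Om\subset D\text{ quasi-open}\big\},
\end{equation}
in which $\lambda_1(\Om)\le\lambda_2(\Om)\le\cdots$ are the eigenvalues, repeated
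according to multiplicity, of
\[
-\dive(A\nabla u_i)=\lambda_i(\Om)\,b\,u_i\quad\text{in }\Om,
\qquad u_i\in H^1_0(\Om).
\]
Our purpose is to give a simple proof of the two main results of Trey
\cite[Theorems 1.1 and 1.2]{trey}, under the same hypotheses. The first one is the
following.

\begin{teo}\label{t:main1}
Suppose that $A$ and $b$ satisfy \eqref{e:A} and \eqref{e:b} below. Then
\eqref{e:shape} has a solution. If $\Om^*$ is any solution, its first $k$
eigenfunctions $u_1,\dots,u_k$ are locally Lipschitz continuous in $D$, and $\Om^*$
is open: up to a set of zero capacity, it is the open set
$\{x\in D: (u_1,\dots,u_k)(x)\ne0\}$.
\end{teo}

The exceptional set cannot be avoided, because sets of zero capacity do not affect
the functional. For the Laplacian, results of this type are due to Brian\c{c}on,
Hayouni and Pierre \cite{bhp} when $k=1$, and to Bucur, Mazzoleni, Pratelli and
Velichkov \cite{bmpv} for general $k$. As in \cite{trey}, we obtain Theorem
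\ref{t:main1} from a statement on quasi-minimizers. We write
$E(V)=\int_DA\nabla V\cdot\nabla V$.

\begin{teo}\label{t:main2}
Suppose that $A$ satisfies \eqref{e:A}. Let $\Om\subset D$ be quasi-open, let
$f\in L^\infty(D,\R^k)$, and let $U\in H^1_0(\Om,\R^k)$ have the following two
properties:
\begin{itemize}
\item $-\dive(A\nabla U)=f$ in $\Om$;
\item to each $C_1>0$ there correspond $\eps\in(0,1)$ and $C>0$ such that
\begin{equation}\label{e:qmin}
E(U)+\Lambda|\{U\ne0\}|\le\big(1+C\|U-\tilde U\|_{L^1}\big)E(\tilde U)
+\Lambda|\{\tilde U\ne0\}|
\end{equation}
whenever $\tilde U\in H^1_0(D,\R^k)$, $\|U-\tilde U\|_{L^1}\le\eps$ and
$\|\tilde U\|_{L^\infty}\le C_1$.
\end{itemize}
Then $U$ is locally Lipschitz continuous in $D$.
\end{teo}

The difficulty is that the components of $U$ change sign, and the classical remedy
is the monotonicity formula of Alt, Caffarelli and Friedman \cite{acf}. The proof
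in \cite{trey}, like the parallel work \cite{desvgt}, follows David and Toro
\cite{dt}. It goes through a log-Lipschitz estimate, $C^{1,\beta}$ estimates where
a component has a sign, two lemmas which propagate that sign, the
almost-monotonicity formula of Matevosyan and Petrosyan \cite{mp}, and an iteration
with four cases. For non-negative almost-minimizers, De Silva and Savin \cite{ds}
gave a shorter argument, made of a dichotomy and an improvement of flatness.

The closest work to ours, and the simplest earlier approach that we know of without
a sign condition, is that of De Philippis, Hirsch and Nahon \cite{dhn}. They need
no monotonicity formula. They start from the fact that the energy of $U$ minus its
harmonic replacement is controlled by the measure of the zero set, on which
$\nabla U$ vanishes. The proof of their abstract result \cite[Theorem 1]{dhn} then
has four steps: a BMO estimate; a decay of the density of the zero set when the mean
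gradient is large compared with its oscillation; a joint induction on the mean, the
oscillation and the density; and a discussion according to the distance to the free
boundary. That theorem also covers systems and higher order problems, and gives a
finer bound near the free boundary, none of which we pursue. As stated, it does not
allow for the errors caused by variable coefficients. Related arguments appeared
earlier for obstacle problems \cite{als,fs}, and the use of a decay of the
oscillation when the mean gradient is large goes back to Chipot and Evans \cite{ce}.

We start from the same fact and use the same three quantities as \cite{dhn}. The
simplification is that the density need not be followed from one scale to the next.
It is controlled by the mean and the oscillation \emph{on the same ball}, and the
four steps then reduce to one inequality. To describe it, suppose that
$A=\mathrm{Id}$ and that $C=0$ in \eqref{e:qmin}. Let $N(r)$ be the modulus of the
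mean of $\nabla U$ on $B_r$ plus its mean oscillation, and let $\theta^2$ be the
proportion of $B_r$ on which $U=0$. We show that
\[
N(r/2)\le\Big(1-\frac\theta4\Big)N(r)+\frac\theta4\,\kappa,
\qquad \kappa=\kappa(d,\Lambda).
\]
The right-hand side is a convex combination of $N(r)$ and $\kappa$. Hence
$\max\{N,\kappa\}$ does not increase when the radius is halved, and $\nabla U$ is
bounded. The general case only adds a summable error. No preliminary continuity or
BMO estimate is needed, and all points and all scales are treated alike.

\begin{oss}[On the hypotheses of Theorem \ref{t:main2}]
The equation serves only to show that $U$ is bounded, whereas \cite{trey} also needs
it for the monotonicity formula. Moreover, \eqref{e:qmin} is only applied to
competitors equal to $U$ outside a small ball contained in $D$. So the proof works
for every bounded quasi-minimizer, including the local ones of
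\cite[Remark 1.3]{trey}.
\end{oss}

\noindent{\bf Notations.}
The matrices $A_x=(a_{ij}(x))$ are symmetric, and there are constants
$c_A,\delta_A>0$ and $\lambda_A\ge1$ such that, for $x,y\in D$ and $\xi\in\R^d$,
\begin{equation}\label{e:A}
|a_{ij}(x)-a_{ij}(y)|\le c_A|x-y|^{\delta_A},\qquad
\lambda_A^{-2}|\xi|^2\le A_x\xi\cdot\xi\le\lambda_A^2|\xi|^2 .
\end{equation}
We put $\alpha=\min\{1,\delta_A/2\}$. The weight $b$ is measurable and, for some
$c_b>0$,
\begin{equation}\label{e:b}
c_b^{-1}\le b\le c_b\quad\text{a.e. in }D.
\end{equation}

Sobolev functions are identified with their quasi-continuous representatives, and
$H^1_0(\Om)$ consists of the functions of $H^1(\R^d)$ which vanish quasi-everywhere
(q.e.) outside $\Om$. Equations in $\Om$ are tested against $H^1_0(\Om)$. We set
$E(u,v)=\int_DA\nabla u\cdot\nabla v$ and $(u,v)_b=\int_Dbuv$. For
$V=(v_1,\dots,v_k)$ we have $E(V)=\sum_iE(v_i,v_i)$, and we set
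$\|V\|_{L^1}=\sum_i\|v_i\|_{L^1}$ and $\|V\|_{L^\infty}=\max_i\|v_i\|_{L^\infty}$.
Vectors and gradients carry the Euclidean norm, and $B_r=B_r(0)$.

Besides the basic properties of harmonic functions and of Dirichlet eigenvalues, we
use the following textbook facts (see \cite{gt,hp,vel}).
\begin{itemize}
\item[(a)] If $w\in H^1$, then $\nabla w=0$ a.e. on $\{w=0\}$.
\item[(b)] (Poincar\'e inequality.) If $w\in H^1(\R^d)$ has bounded support, then
$\int w^2\le C_d|\{w\ne0\}|^{2/d}\int|\nabla w|^2$.
\item[(c)] If $V\in H^1_0(D,\R^k)$, then $\{V\neq0\}$ is quasi-open. Every quasi-open
$\Om\subset D$ coincides q.e. with $\{v>0\}$ for some non-negative
$v\in H^1_0(\Om)$. If $\Om$ is open, $C_c^\infty(\Om)$ is dense in $H^1_0(\Om)$.
\end{itemize}

\section{Lipschitz continuity of quasi-minimizers}

Here we prove Theorem \ref{t:main2}. In Subsection \ref{s:comp} we test
\eqref{e:qmin} with a harmonic extension. In Subsection \ref{s:half} we prove the
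inequality between the scales $r$ and $r/2$, and in Subsection \ref{s:lip} we
iterate it. Since competitors must be bounded, we first recall why $U$ is bounded.
The argument is classical \cite[Chapter 2, \S5]{lu}, and we state it so that it
applies to eigenfunctions too.

\begin{lm}[Boundedness]\label{l:bdd}
Let $\Om\subset D$ be quasi-open and let $u\in H^1_0(\Om)$ solve
$-\dive(A\nabla u)=g$ in $\Om$, where $|g|\le C(1+|u|)$. Then $u$ is bounded.
\end{lm}

\begin{proof}
For $t\ge1$ let $w=(u-t)^+\in H^1_0(\Om)$, $m(t)=|\{u>t\}|$ and
$y(t)=\int w=\int_t^\infty m$. Testing the equation with $w$ and using (b), we get
\[
\int w^2\le Cm^{2/d}\int gw\le Cm^{2/d}\Big(\int w^2+ty\Big).
\]
Since $m(t)\to0$, the term $\int w^2$ on the right is absorbed for large $t$. As
$y^2\le m\int w^2$, this gives $y\le Ct\,m^{1/\gamma}$ with $\gamma=\frac d{d+2}$.
If $y$ never vanished, then from $y'=-m$ we would obtain
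$(y^{1-\gamma})'\le-c\,t^{-\gamma}$ for a.e. large $t$, with $c>0$. This is
impossible because $t^{-\gamma}$ is not integrable at infinity. So $u$ is bounded
above, and the same holds for $-u$.
\end{proof}

\subsection{Comparison with the harmonic extension}\label{s:comp}
For functions $G$ and $W$ defined on $B_r$ we write
\[
(G)_r=\fint_{B_r}G,\qquad
\|G\|_r=\Big(\fint_{B_r}|G|^2\Big)^{1/2},\qquad
\theta_r(W)=\Big(\frac{|\{W=0\}\cap B_r|}{|B_r|}\Big)^{1/2}.
\]
The harmonic extension of $W\in H^1(B_r,\R^k)$ is the harmonic map $H$ with
$W-H\in H^1_0(B_r,\R^k)$. It satisfies
\begin{equation}\label{e:pyth}
\|\nabla W\|_r^2=\|\nabla H\|_r^2+\|\nabla(W-H)\|_r^2 .
\end{equation}
We freeze the coefficients as in \cite{stv,trey}: for $x\in D$ we set
$F_x(\xi)=x+A_x^{1/2}\xi$ and $U_x=U\circ F_x$. By \eqref{e:A},
\begin{equation}\label{e:incl}
B_{r/\lambda_A}(x)\subset F_x(B_r)\subset B_{\lambda_Ar}(x)
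\qquad\text{and}\qquad
\|\nabla U_x\|_r^2=\fint_{F_x(B_r)}A_x\nabla U\cdot\nabla U .
\end{equation}

\begin{prop}\label{p:comp}
Let $U$ be as in Theorem \ref{t:main2}. There are $r_0\in(0,1)$ and $C_0\ge1$ such
that, if $r\le r_0$ and $B_{\lambda_Ar}(x)\subset D$, the harmonic extension $H$ of
$U_x$ in $B_r$ satisfies
\[
\|\nabla(U_x-H)\|_r\le C_0\,\theta_r(U_x)+C_0\,r^\alpha\big(1+\|\nabla U_x\|_r\big).
\]
\end{prop}

\begin{proof}
The constants below may depend on $U$, but not on $x$ or $r$. Put $T=F_x(B_r)$,
$\theta=\theta_r(U_x)$ and $X=\|\nabla(U_x-H)\|_r$. Let $\tilde U\in H^1_0(D,\R^k)$
be equal to $H\circ F_x^{-1}$ in $T$ and to $U$ elsewhere. By the maximum principle
and Lemma \ref{l:bdd}, $\|\tilde U\|_{L^\infty}\le\|U\|_{L^\infty}<\infty$. In
particular $\|U-\tilde U\|_{L^1}\le Cr^d$, so \eqref{e:qmin} applies, with
$C_1=1+\|U\|_{L^\infty}$, once $r_0$ is small.

The set $\{\tilde U\ne0\}\setminus\{U\ne0\}$ lies in $\{U=0\}\cap T$, whose measure
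is $\theta^2|T|$. Therefore
\[
E(U)-E(\tilde U)\le\Lambda\theta^2|T|+C\|U-\tilde U\|_{L^1}E(U).
\]
Indeed, this follows from \eqref{e:qmin} if $E(\tilde U)\le E(U)$, and is trivial
otherwise. By the Cauchy--Schwarz and Poincar\'e inequalities,
$\|U-\tilde U\|_{L^1}\le CrX|T|$.

Now $|A-A_x|\le Cr^{\delta_A}$ on $T$, and $\|\nabla H\|_r\le\|\nabla U_x\|_r$. Thus
\eqref{e:pyth} and \eqref{e:incl} give
\begin{align*}
X^2=\fint_T\big(A_x\nabla U\cdot\nabla U-A_x\nabla\tilde U\cdot\nabla\tilde U\big)
&\le\frac{E(U)-E(\tilde U)}{|T|}+Cr^{\delta_A}\|\nabla U_x\|_r^2\\
&\le\Lambda\theta^2+CrX+Cr^{\delta_A}\|\nabla U_x\|_r^2 .
\end{align*}
It remains to use $CrX\le\frac12X^2+\frac12C^2r^2$ and to take square roots.
\end{proof}

\subsection{An inequality between two scales}\label{s:half}
For $G\in L^2(B_r,\R^{k\times d})$ we define
\[
N_r(G)=|(G)_r|+\|G-(G)_r\|_r .
\]
This is a norm. The squares of its two terms add up to $\|G\|_r^2$, so
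\begin{equation}\label{e:equiv}
\|G\|_r\le N_r(G)\le\sqrt2\,\|G\|_r .
\end{equation}
The next proposition is the key step. It involves no minimality.

\begin{prop}\label{p:half}
Every $W\in H^1(B_r,\R^k)$, with harmonic extension $H$, satisfies
\[
N_{r/2}(\nabla W)\le\Big(1-\frac{\theta_r(W)}4\Big)N_r(\nabla W)
+2^{\frac{d+1}2}\|\nabla(W-H)\|_r .
\]
\end{prop}

\begin{proof}
Put $q=(\nabla W)_r$, $e=\|\nabla W-q\|_r$ and $\theta=\theta_r(W)$, so that
$N_r(\nabla W)=|q|+e$. By (a), $|\nabla W-q|=|q|$ a.e. on $\{W=0\}$, whence
$\theta|q|\le e$. Since $\theta\le1$, we get
\begin{equation}\label{e:cheb}
\theta\,N_r(\nabla W)\le2e .
\end{equation}

As $W-H\in H^1_0(B_r,\R^k)$, we have $(\nabla H)_r=q$. By the mean value property,
$(\nabla H)_{r/2}=\nabla H(0)=q$. Thus $\nabla H-q=\sum_{n\ge1}P_n$, where the
entries of $P_n$ are homogeneous harmonic polynomials of degree $n$. The $P_n$ are
orthogonal on every ball centred at $0$, so
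\[
\|\nabla H-q\|_{r/2}^2=\sum_{n\ge1}4^{-n}\|P_n\|_r^2
\le\frac14\|\nabla H-q\|_r^2\le\frac{e^2}4 .
\]
The last step is \eqref{e:pyth} for the map $W(\xi)-q\xi$. Together with
\eqref{e:cheb}, this gives
\[
N_{r/2}(\nabla H)\le|q|+\frac e2=N_r(\nabla W)-\frac e2
\le\Big(1-\frac\theta4\Big)N_r(\nabla W).
\]
Finally, $N_{r/2}(\nabla(W-H))\le\sqrt2\cdot2^{d/2}\|\nabla(W-H)\|_r$ by
\eqref{e:equiv}, and the result follows from the triangle inequality for $N_{r/2}$.
\end{proof}

\subsection{The gradient bound}\label{s:lip}
We now insert Proposition \ref{p:comp} into Proposition \ref{p:half}. The centre
stays fixed, so the coordinates attached to different points never have to be
compared.

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $K\subset D$ be compact, let $R=\min\{r_0,\dist(K,\partial D)/\lambda_A\}$ and
let $\kappa=4\cdot2^{(d+1)/2}C_0\ge1$. Fix $x\in K$ and write
$N(r)=N_r(\nabla U_x)$ and $\theta_r=\theta_r(U_x)$. For $r\le R$, the two
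propositions and \eqref{e:equiv} give
\[
N(r/2)\le\Big(1-\frac{\theta_r}4\Big)N(r)+\frac{\theta_r}4\,\kappa
+\frac\kappa4\,r^\alpha\big(1+N(r)\big).
\]
The first two terms add up to at most $M(r):=\max\{N(r),\kappa\}$. Hence
\[
M(r/2)\le(1+\kappa r^\alpha)\,M(r).
\]
The product $P=\prod_{j\ge0}(1+\kappa2^{-j\alpha})$ is finite. So, for
$r_j=2^{-j}R$ and all $j\geq0$, \eqref{e:incl} and \eqref{e:equiv} yield
\[
\Big(\fint_{B_{r_j/\lambda_A}(x)}|\nabla U|^2\Big)^{1/2}\le CM(r_j)\le CP\,M(R)
\le C'\big(1+R^{-d/2}\|\nabla U\|_{L^2(D)}\big),
\]
with constants independent of $x$ and $j$. By the Lebesgue differentiation theorem,
$\nabla U\in L^\infty(K)$. As $K$ is arbitrary, $U$ is locally Lipschitz in $D$.
\end{proof}

\section{Lipschitz continuity of the eigenfunctions}

We turn to Theorem \ref{t:main1}. We rewrite \eqref{e:shape} as a problem for
orthonormal $k$-tuples, check that its minimizers satisfy \eqref{e:qmin}, and
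finally identify the optimal set.

\subsection{Existence of an optimal set}
Let $\mathcal F(\Om)$ be the functional in \eqref{e:shape}, with
$\mathcal F(\Om)=+\infty$ if $|\Om|=0$. We set
\[
\mathcal O=\big\{V\in H^1_0(D,\R^k):(v_i,v_j)_b=\delta_{ij}\big\},
\qquad J(V)=E(V)+\Lambda|\{V\ne0\}| .
\]
By a \emph{vector of eigenfunctions} of $\Om$ we mean any $U\in\mathcal O$ whose
$i$-th component is an eigenfunction on $\Om$ for $\lambda_i(\Om)$, for
$i=1,\dots,k$. Ky Fan's principle states that $\lambda_1(\Om)+\dots+\lambda_k(\Om)$
is the minimum of $E$ on $\mathcal O\cap H^1_0(\Om,\R^k)$, attained at every such
$U$. Consequently
\begin{equation}\label{e:FJ}
J(U)\le\mathcal F(\Om),\qquad\text{and}\qquad
\mathcal F(\{V\ne0\})\le J(V)\quad\text{for all }V\in\mathcal O .
\end{equation}

\begin{prop}[Existence]\label{p:exist}
Problem \eqref{e:shape} has a solution. If $U$ is a vector of eigenfunctions of a
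solution $\Om^*$, then $U$ minimizes $J$ on $\mathcal O$ and
$|\Om^*\setminus\{U\ne0\}|=0$.
\end{prop}

\begin{proof}
By \eqref{e:FJ}, $\inf\mathcal F=\inf_{\mathcal O}J$. A minimizing sequence for $J$
is bounded in $H^1_0(D,\R^k)$. A subsequence converges weakly in $H^1$, strongly in
$L^2$ and a.e. to some $V\in\mathcal O$. By the weak lower semicontinuity of $E$ and
Fatou's lemma, $V$ minimizes $J$, and so $\{V\ne0\}$ solves \eqref{e:shape}. For any
solution $\Om^*$ we have $J(U)\le\mathcal F(\Om^*)=\min_{\mathcal O}J$. Equality
must hold, and it means that $|\{U\ne0\}|=|\Om^*|$.
\end{proof}

\subsection{Quasi-minimality of the eigenfunctions}
The idea of removing the constraint by orthonormalizing the competitor is due to
Mazzoleni, Terracini and Velichkov \cite{mtv}, and is also used in \cite{trey}. We
replace their Gram--Schmidt induction by the classical symmetric (L\"owdin)
orthonormalization.

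\begin{prop}[Quasi-minimality]\label{p:qmin}
Every vector of eigenfunctions $U$ of a solution of \eqref{e:shape} is bounded and
has the second property in Theorem \ref{t:main2}.
\end{prop}

\begin{proof}
Boundedness is Lemma \ref{l:bdd} with $g=\lambda_ibu_i$. Let
$\tilde U\in H^1_0(D,\R^k)$ satisfy $\|\tilde U\|_{L^\infty}\le C_1$ and
$\|U-\tilde U\|_{L^1}\le\eps$. Consider the positive semidefinite matrices
\[
G=\big((\tilde u_i,\tilde u_j)_b\big)_{ij}\qquad\text{and}\qquad
S=\big(E(\tilde u_i,\tilde u_j)\big)_{ij}.
\]
Since $\tilde u_i\tilde u_j-u_iu_j=(\tilde u_i-u_i)\tilde u_j+u_i(\tilde u_j-u_j)$,
the operator norm of $G-\mathrm{Id}$ is at most $\eta:=C\|U-\tilde U\|_{L^1}$, where
$C$ depends only on $k$, $c_b$, $C_1$ and $\|U\|_{L^\infty}$. Choose $\eps\in(0,1)$
with $C\eps\le\frac12$. Then $V=G^{-1/2}\tilde U$ belongs to $\mathcal O$, has the
same zero set as $\tilde U$, and satisfies
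\[
E(V)=\tr(G^{-1}S)\le\frac{\tr S}{1-\eta}\le(1+2\eta)E(\tilde U).
\]
So \eqref{e:qmin} follows from $J(U)\le J(V)$.
\end{proof}

\subsection{Lipschitz continuity and openness}
What precedes already shows that an optimal set is open up to a set of zero measure.
The only role of the next lemma is to improve measure to capacity.

\begin{lm}\label{l:cap}
Let $U$ be a vector of eigenfunctions of a quasi-open set $\Om\subset D$. Suppose
that $U$ is continuous in $D$ and that $\Om_0=\{x\in D:U(x)\ne0\}$ satisfies
$|\Om\setminus\Om_0|=0$. Then $\Om=\Om_0$ up to a set of zero capacity.
\end{lm}

\begin{proof}
Since $U=0$ q.e. outside $\Om$, we have $\Om_0\subset\Om$ q.e., and
$u_i\in H^1_0(\Om_0)\subset H^1_0(\Om)$. Let $\omega$ be a connected component of the
open set $\Om_0$. Let $\mu=\lambda_1(\omega)$ and let $\varphi$ be a first
eigenfunction of $\omega$, which we may take positive in $\omega$
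\cite[Theorem 8.38]{gt}. By density of smooth functions, restriction to $\omega$ maps
$H^1_0(\Om_0)$ into $H^1_0(\omega)$. This has two consequences. First, some $u_i$
restricts to an eigenfunction of $\omega$, so $\mu\le\lambda_k(\Om)$. Second, the
form $Q(u,v)=E(u,v)-\mu(u,v)_b$ satisfies $Q(\varphi,\cdot)=0$ on $H^1_0(\Om_0)$.

We claim that $Q(\varphi,\cdot)=0$ on all of $H^1_0(\Om)$. Write
$H^1_0(\Om)=Y\oplus Z$, where $Y$ is spanned by $u_1,\dots,u_k$ and $Z$ is its
orthogonal complement for $(\cdot,\cdot)_b$. These spaces are $Q$-orthogonal, and
$Q$ is positive semidefinite on $Z$ because $\mu\le\lambda_{k+1}(\Om)$. As
$Y\subset H^1_0(\Om_0)$, the component $\psi$ of $\varphi$ in $Z$ lies in
$H^1_0(\Om_0)$, so $Q(\psi,\psi)=Q(\varphi,\psi)=0$. By the Cauchy--Schwarz
inequality, $Q(\varphi,\cdot)=Q(\psi,\cdot)=0$ on $Z$. Since $Q(\varphi,\cdot)$ also
vanishes on $Y$, the claim follows.

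By (c), take $v\ge0$ in $H^1_0(\Om)$ with $\{v>0\}=\Om$ q.e. Write $v=v_0+g$, where
$v_0\in H^1_0(\Om_0)$ and $g$ is $E$-orthogonal to $H^1_0(\Om_0)$. Since $g=v\ge0$
q.e. outside $\Om_0$, we have $g^-\in H^1_0(\Om_0)$. Hence
$E(g^-,g^-)=-E(g,g^-)=0$, that is, $g\ge0$. By the claim,
$\mu(\varphi,g)_b=E(\varphi,g)=0$, so $g=0$ a.e. in $\omega$. As $\omega$ is
arbitrary and $|\Om\setminus\Om_0|=0$, we get $g=0$. Thus $v\in H^1_0(\Om_0)$, which
means that $\Om\subset\Om_0$ q.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
A solution exists by Proposition \ref{p:exist}. Let $U$ be a vector of
eigenfunctions of any solution $\Om^*$. By Proposition \ref{p:qmin}, Theorem
\ref{t:main2} applies with $f_i=\lambda_i(\Om^*)\,b\,u_i\in L^\infty(D)$, so $U$ is
locally Lipschitz in $D$. By Proposition \ref{p:exist} and Lemma \ref{l:cap},
$\Om^*$ coincides q.e. with the open set $\{x\in D:U(x)\ne0\}$.
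\end{proof}

\end{document}
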